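# Graded Ehrhart series need not be rational

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiner and Rhoades conjectured that the graded Ehrhart series of every lattice polytope is rational and satisfies a $q$-analogue of Ehrhart–Macdonald reciprocity. We disprove both assertions. The series of an explicit lattice quadrilateral is not rational, or even D-finite, and there are smooth counterexamples in every dimension at least two. For an explicit lattice triangle the series is rational, but reciprocity fails. We also give a linear condition on facet normals that implies rationality and reciprocity. It covers alcoved polytopes of all classical types, and the quadrilateral shows that its threshold is sharp.

## 1. Introduction

We work over $\mathbb C$, and lattice polytopes are full-dimensional. For a finite set $Z\subset\mathbb Z^n$, let $\mathcal F_d(Z)$ be the space of functions on $Z$ given by polynomials of degree at most $d$, with $\mathcal F_{-1}(Z)=0$. The polynomial
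$$h_Z(q)=\sum_{d\ge0}\dim\big(\mathcal F_d(Z)/\mathcal F_{d-1}(Z)\big)\,q^d$$
is the Hilbert series of the harmonic space of $Z$. For a lattice polytope $P\subset\mathbb R^n$, Reiner and Rhoades [RR] define
$$i_P(m;q)=h_{mP\cap\mathbb Z^n}(q),\qquad \bar i_P(m;q)=h_{\operatorname{int}(mP)\cap\mathbb Z^n}(q),$$
$$E_P(t,q)=\sum_{m\ge0}i_P(m;q)t^m,\qquad \overline E_P(t,q)=\sum_{m\ge1}\bar i_P(m;q)t^m .$$
These are the Hilbert series of the harmonic algebra $\mathcal H_P$ and its interior ideal $\overline{\mathcal H}_P$. At $q=1$ they are the classical Ehrhart series.

The main conjecture of the subject [RR, Conjecture 1.1] has two principal assertions.

* **Rationality.** $E_P$ and $\overline E_P$ lie in $\mathbb Q(t,q)$.
* **Reciprocity.** $q^n\,\overline E_P(t,q)=(-1)^{n+1}E_P(t^{-1},q^{-1})$.

As a route to these, [RR, Conjecture 5.5] predicts that $\mathcal H_P$ is finitely generated and Cohen–Macaulay, with canonical module a shift of $\overline{\mathcal H}_P$.

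### Previous results

Rationality and reciprocity are known for:

* segments, antiblocking polytopes, cross-polytopes and order polytopes [RR];
* unimodular zonotopes, by Crowley and Partida [CP];
* hyperplane slices of cubes, by Libman and Miller [LM];
* type $A$ alcoved polytopes, by Konoike, Miyashita and Tani [KMT].

Miyashita [Mi] proved reciprocity and the canonical module formula whenever $\mathcal H_P$ is finitely generated and Cohen–Macaulay.

Cavey [Ca], using work of González and Karu [GK], showed that $\mathcal H_P$ need not be finitely generated. This does not decide rationality, which he explicitly leaves open. Libman and Miller report that no counterexample to Conjecture 1.1 had appeared, and I know of none since.

### New results

Call a series in $\mathbb C[q][[t]]$ *D-finite* if it satisfies a nonzero homogeneous linear differential equation in $t$ with coefficients in $\mathbb C(t,q)$. Rational and algebraic series are D-finite. A lattice polytope is *smooth* if the primitive edge vectors at each vertex form a lattice basis.

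**Theorem A (rationality fails).**

1. *For $P=\operatorname{conv}\{(0,0),(15,-9),(12,0),(-3,5)\}$,*
$$\deg_q i_P(m;q)=(16-2\sqrt2)\,m+O(1).$$
*Neither $E_P$ nor $\overline E_P$ is D-finite. In particular, neither is rational.*
2. *For every $n\ge2$ there is a smooth lattice $n$-polytope for which neither series is D-finite.*

The conjecture holds in dimension one, so this decides it in every dimension.

**Theorem B (reciprocity fails even for rational series).** *For $T=\operatorname{conv}\{(0,0),(9,5),(-4,10)\}$,*
$$(1-q)^2E_T=\frac1{1-t}-\frac{9+2q}{1-q^{10}t}+\frac{9+q^2}{1-q^{11}t},$$
$$(1-q)^2\overline E_T=\frac t{1-t}-\frac{(2+9q)q^9t}{1-q^{10}t}+\frac{(3+6q+q^2)q^{10}t}{1-q^{11}t}.$$
*Consequently*
$$q^2\,\overline E_T(t,q)+E_T(t^{-1},q^{-1})=\frac{(q-1)q^{11}t}{1-q^{11}t}\ne0 .$$

**Theorem C (a sharp sufficient condition).** *Let $P\subset\mathbb R^n$ be a lattice polytope. Suppose that linearly independent $u_1,\dots,u_n\in\mathbb Z^n$ and real numbers $c_1,\dots,c_n\in[0,1]$ satisfy*
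$$\sum_i c_i\,|\langle u_i,v\rangle|\le2\quad\text{for every primitive facet normal }v\text{ of }P.\tag{1}$$
*If $\sum c_i>n-1$, then $\mathcal H_P$ is finitely generated and Cohen–Macaulay, with canonical module $\overline{\mathcal H}_P(0,-n)$. Rationality and reciprocity then hold. For every $n\geq2$, rationality can fail when $\sum c_i=n-1$.*

Taking $u_i=e_i$ and $c_i=1$ covers every lattice polytope whose facet normals are among $\pm e_i$ and $\pm e_i\pm e_j$. This extends the resolution of Conjecture 5.5 in [KMT] from type $A$ to alcoved lattice polytopes of types $B$, $C$ and $D$. It does not recover the initial algebras computed there.

I do not decide whether $E_P$ is rational for all triangles, or whether a finitely generated $\mathcal H_P$ must be Cohen–Macaulay.

### Sources of ideas

The link with vanishing orders on toric varieties is due to Cavey [Ca]. Castravet, Laface, Tevelev and Ugaglia [CLTU] found blown-up toric surfaces with non-polyhedral effective cones. Theorem A needs a different phenomenon: an ample divisor on a toric surface whose pseudoeffective threshold at a general point is irrational.

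We obtain it from an irrational nef class, constructed as a limit under an infinite group of birational maps. This strategy is classical, and was recently used for Seshadri constants by Laface and Ugaglia [LU], building on Dionne and Roth. The choice of surface was guided by the theory of anticanonical pairs [Lo, GHK]. The six-point obstruction in Section 5 is modelled on [GK], and the removal of rows there is a standard interpolation device (compare [CHT]).

The proofs of Theorems A and B are elementary and do not use these geometric results.

## 2. Degrees and vanishing orders

For a nonzero Laurent polynomial $f=\sum c_zx^z$, let $\operatorname{mult}f$ be its order of vanishing at $\mathbf 1=(1,\dots,1)$. Apply polynomials in the operators $x_i\partial/\partial x_i$ and evaluate at $\mathbf 1$. This shows that $\operatorname{mult}f>d$ if and only if $\sum c_zp(z)=0$ for every polynomial $p$ of degree at most $d$.

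Such an $f$ with support in $Z$ exists exactly when $\mathcal F_d(Z)\ne\mathbb C^Z$. Hence, for $Z\neq\emptyset$,
$$\deg h_Z=\max\{\operatorname{mult}f: f\neq0,\ \operatorname{supp}f\subset Z\}.\tag{2}$$

**Lemma 1.** *Let $a_m\in\mathbb C[q]$ satisfy $\deg a_m=\mu m+O(1)$ as $m\to\infty$, with $\mu$ irrational. Then $\sum a_mt^m$ is not D-finite.*

*Proof.* A differential equation would give a recurrence
$$\sum_{k\in I}c_k(m,q)\,a_{m+k}=0\qquad(m\gg0),$$
where $I$ is finite and nonempty and each $c_k\in\mathbb C[m,q]$ is nonzero. For large $m$, the degree $d_k=\deg_qc_k(m,q)$ does not depend on $m$.

Since $\mu$ is irrational, the numbers $d_k+\mu k$ are distinct. Choose $k_0\in I$ and $\gamma>0$ such that $d_{k_0}+\mu k_0$ exceeds all the others by at least $2\gamma$.

Put $\epsilon_m=\deg a_m-\mu m$ and $M=\limsup\epsilon_m$, which is finite. There are arbitrarily large $m$ with $\epsilon_{m+k_0}>M-\gamma$ and $\epsilon_{m+k}<M+\gamma$ for all $k\in I$. For these $m$, the term indexed by $k_0$ has strictly larger degree than every other term, so the sum is nonzero. ∎

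**Lemma 2.** *Let $P$ be a lattice polygon, $B$ a convex polygon of area $A>0$ with real vertices, and $g$ a Laurent polynomial with Newton polytope $G$. If $c>0$ and $B+cG\subset P$, then*
$$\deg_q i_P(m;q)\ge\big(\sqrt{2A}+c\operatorname{mult}g\big)m-O(1).$$

*Proof.* Fix $p\in G$. Put $k=\lfloor cm\rfloor$ and $B_m=mB+(cm-k)p$, so that $B_m+kG\subset mP$.

The polygon $B_m$ contains $Am^2+O(m)$ lattice points. Vanishing to order $d$ at $\mathbf 1$ imposes at most $d(d+1)/2$ linear conditions. Thus some $f\ne0$ supported in $B_m$ has $\operatorname{mult}f\ge\sqrt{2A}\,m-O(1)$. Apply (2) to $fg^k$. ∎

## 3. An irrational product formula

The upper bound in Theorem A will come from a linear relation among valuations of $K=\mathbb C(x,y)$ whose coefficients are nonnegative and have irrational ratios.

### Valuations

All valuations are trivial on $\mathbb C$. A birational map $\phi$ acts on them by $(\phi v)(f)=v(f\circ\phi)$.

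A primitive vector $(a,b)\in\mathbb Z^2$ also denotes the monomial valuation
$$\sum c_{ij}x^iy^j\longmapsto\min\{ai+bj:c_{ij}\neq0\}.$$
A valuation $v$ with $v(x)=a$ and $v(y)=b$ equals $(a,b)$ if and only if the residue of $x^by^{-a}$ is transcendental over $\mathbb C$. Indeed, this says that terms of equal weight cannot cancel. The valuation $\operatorname{mult}$ is monomial with weights $(1,1)$ in the coordinates $1-x,\,1-y$.

Let $\mathcal T$ consist of $\operatorname{mult}$ and the valuations $\operatorname{ord}_g$, where $g$ runs over the irreducible Laurent polynomials up to units, **except** $x-y$. For $i\in\mathbb Z$ put
$$z_i=x^{1-i}y^i,\qquad\Gamma_i=\operatorname{ord}_{z_i-1}\in\mathcal T,$$
$$L_i=(2i+1,\,2i-1),\qquad R_i=(-2i-1,\,-2i+1).$$

**Lemma 3.** *For each $i\in\mathbb Z$ there is a birational involution $\tau_i$ such that:*

1. *$\tau_i$ permutes $\mathcal T\cup\{L_i,R_i\}$, exchanging $L_i\leftrightarrow\Gamma_{i+1}$ and $R_i\leftrightarrow\Gamma_i$;*
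2. *for $k\ge1$, it fixes $L_{i+k}$ and $R_{i-k}$, and exchanges $L_{i-k}\leftrightarrow R_{i+k}$.*

*Moreover, $\tau_0$ exchanges $\operatorname{mult}$ and $\operatorname{ord}_{xy-1}$.*

*Proof.* The pair $(z_i,z_{i+1})$ is a system of monomial coordinates on the torus. Passing to it preserves the point $\mathbf 1$ and the curve $x=y$. Since $L_j(z_i)=2(j-i)+1$, it shifts all indices by $i$. So it suffices to treat $i=0$.

Define $\tau_0(x,y)=(x',y')$ by
$$x'=-x\,\frac{1-y}{1-x},\qquad y'=-y\,\frac{1-x}{1-y}.$$
Then
$$x'y'=xy,\qquad1-x'=\frac{1-xy}{1-x},\qquad1-y'=\frac{1-xy}{1-y}.$$
These identities show that $\tau_0$ is an involutive automorphism of
$$U=\{(1-x)(1-y)(1-xy)\ne0\}\subset(\mathbb C^*)^2.$$
It sends $(x,x)$ to $(-x,-x)$, so it permutes the irreducible curves of $U$ other than $x=y$. The six remaining elements of $\mathcal T\cup\{L_0,R_0\}$ are exchanged in pairs:

* Along $x=1$, the functions $x',y'$ have orders $-1,1$, and $x'y'$ is nonconstant. Hence $\tau_0\Gamma_0=R_0$.
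* Symmetrically, $\tau_0\Gamma_1=L_0$.
* Along $xy=1$, both $1-x'$ and $1-y'$ have order one, and their ratio restricts to $-1/x$. Hence $\tau_0\operatorname{ord}_{xy-1}=\operatorname{mult}$.

Now let $v=(a,b)$. If $a,b>0$, then $x'/x$ and $y'/y$ have residue $-1$, so $\tau_0v=v$. If $a,b<0$, then $x'/y$ and $y'/x$ have residue $-1$, so $\tau_0v=(b,a)$. This proves part 2. ∎

Put
$$\mathcal V=\mathcal T\cup\{L_2,R_{-2},L_{-1},R_1\}.$$
The four added valuations are $(5,3)$, $(3,5)$, $(-1,-3)$ and $(-3,-1)$. They are the inner edge normals of the quadrilateral in Theorem A.

**Lemma 4.** *The involution $\sigma=\tau_1\tau_2\tau_1$ permutes $\mathcal V$. It fixes $R_{-2}$ and sends $L_{-1}$ to $\Gamma_2$.*

*Proof.* By Lemma 3,
$$\tau_1\mathcal V=(\mathcal T\setminus\{\Gamma_2\})\cup\{L_1,R_1,L_2,R_{-2},R_3\}.$$
Since $\tau_2$ exchanges $\Gamma_2$ and $R_2$, it preserves $(\mathcal T\setminus\{\Gamma_2\})\cup\{L_2\}$. It also fixes $R_1$ and $R_{-2}$, and exchanges $L_1$ and $R_3$. So $\tau_2$ preserves $\tau_1\mathcal V$, and $\sigma$ preserves $\mathcal V$.

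Each factor of $\sigma$ fixes $R_{-2}$. The three factors successively send $L_{-1}\mapsto R_3\mapsto L_1\mapsto\Gamma_2$. ∎

### Balanced weights

Call $\omega:\mathcal V\to\mathbb R$ *balanced* if
$$\sum_{v\in\mathcal V}\omega(v)\,v(f)=0\qquad\text{for all }f\in K^*.\tag{3}$$
Each such sum is finite.

The group $K^*/\mathbb C^*$ is generated by $x$, $y$, $x-y$ and the other irreducible Laurent polynomials $g$. The equation for such a $g$ only determines $\omega(\operatorname{ord}_g)$ in terms of the five weights on $L_2,R_{-2},L_{-1},R_1$ and $\operatorname{mult}$. The equations for $x$, $y$ and $x-y$ are three independent conditions on those five weights.

So the balanced weights form a two-dimensional space $\{\omega_{\theta,\eta}\}$. The first row of the table parametrizes it. The other rows list the values $v(g)$ and the weight that (3) then assigns to $\operatorname{ord}_g$.

| | $L_2$ | $R_{-2}$ | $L_{-1}$ | $R_1$ | $\operatorname{mult}$ | weight of $\operatorname{ord}_g$ |
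|---|---|---|---|---|---|---|
| $\omega_{\theta,\eta}$ | $\theta-\eta$ | $\theta+\eta$ | $2\theta+\eta$ | $2\theta-\eta$ | $6\theta$ | |
| $x-y$ | $3$ | $3$ | $-3$ | $-3$ | $1$ | not in $\mathcal V$ |
| $x-1$ $(\Gamma_0)$ | $0$ | $0$ | $-1$ | $-3$ | $1$ | $2\theta-2\eta$ |
| $y-1$ $(\Gamma_1)$ | $0$ | $0$ | $-3$ | $-1$ | $1$ | $2\theta+2\eta$ |
| $y^2-x$ $(\Gamma_2)$ | $5$ | $3$ | $-6$ | $-3$ | $1$ | $4\theta+5\eta$ |
| $xy-1$ | $0$ | $0$ | $-4$ | $-4$ | $1$ | $10\theta$ |

**Proposition 5.** *The weight $\omega_{\sqrt2,1}$ is nonnegative on all of $\mathcal V$.*

*Proof.* Let $\mathcal N=\{(\theta,\eta):\omega_{\theta,\eta}\ge0\}$. Each value $\omega_{\theta,\eta}(v)$ is linear in $(\theta,\eta)$, so $\mathcal N$ is a closed cone.

*Step 1: $(1,0)\in\mathcal N$.* The five weights in the first row are positive. Let $\operatorname{ord}_g\in\mathcal T$, and let $s_-$ and $s_+$ be the least and greatest total degrees of monomials of $g$. Evaluating the valuations on monomials of these degrees gives
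$$L_2(g)+R_{-2}(g)\le8s_-,\qquad L_{-1}(g)+R_1(g)\le-4s_+.$$
The Laurent polynomial $g(x,x)$ is nonzero and has exponents in $[s_-,s_+]$, so $\operatorname{mult}g\le s_+-s_-$. By (3),
$$\omega_{1,0}(\operatorname{ord}_g)\ge8(s_+-s_-)-6\operatorname{mult}g\ge0 .$$

*Step 2: symmetries of $\mathcal N$.* If a birational map $\phi$ permutes $\mathcal V$, then $\omega\mapsto\omega\circ\phi$ preserves both (3) and nonnegativity. The swap $x\leftrightarrow y$ permutes $\mathcal V$ and acts by $(\theta,\eta)\mapsto(\theta,-\eta)$.

Write $\omega_{\theta,\eta}\circ\sigma=\omega_{\theta',\eta'}$. Evaluating at $R_{-2}$ and $L_{-1}$ and using Lemma 4 gives
$$\theta'+\eta'=\theta+\eta,\qquad2\theta'+\eta'=4\theta+5\eta .$$
Thus $(\theta',\eta')=(3\theta+4\eta,\,-2\theta-3\eta)$. Composing with the swap, we see that $\mathcal N$ is preserved by
$$(\theta,\eta)\longmapsto(3\theta+4\eta,\ 2\theta+3\eta).$$

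*Step 3: the limit.* The forward orbit of $(1,0)$ is $(3,2),(17,12),(99,70),\dots$. These are solutions of $\theta^2-2\eta^2=1$ with $\theta>0$ and $\eta\to\infty$, so $\theta/\eta\to\sqrt2$. As $\mathcal N$ is a closed cone, $(\sqrt2,1)\in\mathcal N$. ∎

## 4. Proof of Theorem A

### The quadrilateral

For $\theta>1$, let $P_\theta$ be the set of $(i,j)\in\mathbb R^2$ with
$$5i+3j\ge0,\quad3i+5j\ge0,\quad i+3j\le12\theta-12,\quad3i+j\le12\theta+12 .$$
Its vertices are
$$(0,0),\quad(5\theta+5,-3\theta-3),\quad(3\theta+6,3\theta-6),\quad(3-3\theta,5\theta-5),$$
and twice its area is $48\theta^2-24$. The polygon of Theorem A is $P=P_2$.

*Upper bound.* Let $f\neq0$ be supported in $mP$. Then
$$L_2(f)\geq 0,\quad R_{-2}(f)\ge0,\quad L_{-1}(f)\ge-12m,\quad R_1(f)\ge-36m,$$
and $\operatorname{ord}_gf\ge0$ for every irreducible $g$. Proposition 5 and (3) give
$$6\sqrt2\,\operatorname{mult}f\le12m(2\sqrt2+1)+36m(2\sqrt2-1)=(96\sqrt2-24)m .$$
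By (2), $\deg_q i_P(m;q)\le(16-2\sqrt2)m$.

*Lower bound.* Let $g=(xy)^{-3}(x-y)^8$. Its Newton polytope $G$ is the segment from $(5,-3)$ to $(-3,5)$. On $G$, the forms $5i+3j$ and $3i+5j$ are nonnegative, while $i+3j$ and $3i+j$ are at most $12$. Therefore
$$P_{\sqrt2}+(2-\sqrt2)G\subset P_2 .$$
Twice the area of $P_{\sqrt2}$ is $72$, and $\operatorname{mult}g=8$. Lemma 2 gives
$$\deg_q i_P(m;q)\ge\big(6\sqrt2+8(2-\sqrt2)\big)m-O(1)=(16-2\sqrt2)m-O(1).$$
This proves the degree formula. By Lemma 1, $E_P$ is not D-finite.

*Interior points.* For any lattice polytope $Q$, choose $k$ and a lattice point $p\in\operatorname{int}(kQ)$. For $m\geq k$,
$$p+(m-k)Q\subset\operatorname{int}(mQ)\subset mQ .$$
By (2), an estimate $\deg_q i_Q(m;q)=\mu m+O(1)$ therefore implies the same estimate for $\bar i_Q$. So Lemma 1 also applies to $\overline E_P$. This proves part 1.

### A smooth polygon

We transport the product formula by $\tau_0$. The weight $\omega'=\omega_{\sqrt2,1}\circ\tau_0$ is nonnegative, and it satisfies (3) with $\mathcal V$ replaced by
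$$\tau_0\mathcal V=(\mathcal T\setminus\{\Gamma_0,\Gamma_1\})\cup\{L_2,R_{-2},L_0,R_0,L_{-1},R_1\}.$$
Lemma 3 and the previous table give the first row below. The second row defines a family of hexagons $P'_\theta$, $\theta>1$, by the six inequalities $\langle v,\cdot\rangle\ge-b_v(\theta)$. The third row lists the valuations of
$$g'=(xy)^{-9}(x-1)^{16}(y-1)^{16}(x-y)^{24}.$$

| $v$ | $(5,3)$ | $(3,5)$ | $(-1,1)$ | $(-3,-1)$ | $(-1,-3)$ | $(1,-1)$ | $\operatorname{mult}$ |
|---|---|---|---|---|---|---|---|
| $\omega'(v)$ | $\sqrt2-1$ | $\sqrt2+1$ | $2\sqrt2-2$ | $2\sqrt2+1$ | $2\sqrt2-1$ | $2\sqrt2+2$ | $10\sqrt2$ |
| $b_v(\theta)$ | $0$ | $0$ | $8\theta+8$ | $20\theta+4$ | $20\theta-4$ | $8\theta-8$ | |
| $v(g')$ | $0$ | $0$ | $-40$ | $-100$ | $-100$ | $-40$ | $56$ |

The normals are listed in cyclic order. The vertices of $P'_\theta$ are
$$(0,0),\quad(5\theta+5,-3\theta-3),\quad(7\theta+3,-\theta-5),$$
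$$(5\theta+2,5\theta-2),\quad(5-\theta,7\theta-3),\quad(3-3\theta,5\theta-5).$$
Twice its area is $112\theta^2-24$, which equals $200$ at $\theta=\sqrt2$.

Let $G'$ be the Newton polygon of $g'$, and put $c=(2-\sqrt2)/5$. The table shows that $b_v(\sqrt2)-c\,v(g')=b_v(2)$ for all six normals. Hence
$$W:=P'_{\sqrt2}+cG'\subset P'_2 .$$

The polygon $W$ contains no vertex of $P_2'$. Otherwise some point of $G'$ would minimize two adjacent normals simultaneously. This is impossible: $G'$ is a Minkowski sum of segments with directions $(1,0)$, $(0,1)$ and $(1,-1)$, and any two adjacent normals have strictly opposite signs on one of these directions.

Choose a unimodular refinement of the normal fan of $P_2'$. Insert its new rays one at a time, each time cutting off a sufficiently small corner by a rational line. This produces a rational polygon $Q$ with unimodular normal fan and $W\subset Q\subset P_2'$. Some multiple $NQ$ is a smooth lattice polygon.

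If $f\neq0$ is supported in $mNQ$, the product formula for $\omega'$ gives
$$10\sqrt2\,\operatorname{mult}f\le mN\sum_v\omega'(v)b_v(2)=mN(224\sqrt2-24).$$
So $\operatorname{mult}f\le mN\mu'$, where $\mu'=(112-6\sqrt2)/5$. Lemma 2 gives the matching lower bound, because $\sqrt{200}+56c=\mu'$. Thus
$$\deg_q i_{NQ}(m;q)=N\mu' m+O(1).$$

Finally, $i_{P_1\times P_2}=i_{P_1}\,i_{P_2}$ for any two lattice polytopes [RR]. So the degrees for the smooth polytope $NQ\times[0,1]^{n-2}$ equal $(N\mu'+n-2)m+O(1)$. The slope is irrational, and Lemma 1 applies to both series. ∎

## 5. Proof of Theorem B

Write $[N]=1+q+\dots+q^{N-1}$. For integers $u$ and $w\geq3$, consider the six-point set
$$S(u,w)=\{(0,0),\ (0,1),\ (1,1),\ (u+1,w-1),\ (u+2,w-1),\ (u,w)\}.$$

**Lemma 6.** *Let $Z\subset\mathbb Z^2$ have $N$ nonempty horizontal rows, each consisting of consecutive lattice points, with cardinalities $n_1\le\dots\le n_N$. Obtain $Z'$ by deleting the rightmost point of each row.*

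1. *If $n_i\ge i-1$ for all $i$, then $h_Z=qh_{Z'}+[N]$.*
2. *Suppose that $n_i\ge i-2$ for all $i$, and that four of the rows together form a translate of $S(u,w)$ with $2u+w\ne0$. Then $h_Z=qh_{Z'}+[N]+(1-q)q^{N-2}$.*

*Proof.* The operator $\delta p(a,b)=p(a+1,b)-p(a,b)$ maps $\mathcal F_d(Z)$ onto $\mathcal F_{d-1}(Z')$. Its kernel consists of the functions in $\mathcal F_d(Z)$ that are constant on rows. If $\kappa_d$ is the dimension of this kernel, then
$$h_Z=qh_{Z'}+\sum_{d\geq0}(\kappa_d-\kappa_{d-1})q^d,\qquad\min(d+1,N)\le\kappa_d\le N .$$

Suppose that $n_i\ge i-s$ for all $i$, where $s\in\{1,2\}$, and that $d\le N-1-s$. Let $p$ have degree at most $d$ and be constant on the rows of $Z$. Then $\delta p$ has degree at most $d-1$ and vanishes on $Z'$. For $1\le j\le d$, the $j$th longest row of $Z'$ has at least $N-j-s\ge d+1-j$ points. Dividing successively by the equations of these rows shows that $\delta p=0$ as a polynomial. Hence $p$ depends only on $b$, and $\kappa_d=d+1$.

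This proves part 1. For part 2 it remains to show that $\kappa_{N-2}=N$. Translate so that the four rows form $S(u,w)$, and put
$$\xi=\frac{u+1}{w-2},\qquad X=a-\xi(b-1).$$
The quadratic polynomial
$$X(X-1)-\frac{\xi^2-\xi}{w-1}\,(b-1)(b-w+1)$$
vanishes at the first five points of $S(u,w)$. At $(u,w)$ we have $X=-1-\xi$, so its value there is
$$4\xi+2=\frac{2(2u+w)}{w-2}\ne0.$$
Multiply it by the equations of the other $N-4$ rows. The product has degree at most $N-2$ and vanishes on $Z$ except at the one-point row $(u,w)$. It is constant on rows. It does not agree on $Z$ with a polynomial in $b$ of degree at most $N-2$, since it vanishes on exactly $N-1$ rows. Hence $\kappa_{N-2}=N$. ∎

### The rows of $mT$

For $0\le k\le5m$, the slices of $mT$ at heights $k$ and $10m-k$ are
$$[-2k/5,\ 9k/5]\qquad\text{and}\qquad-4m+[2k/5,\ 13k/5].$$
For $k=0,\dots,4$ they contain $1,2,4,7,9$ and $1,2,5,6,9$ lattice points. For $k=1,\dots,5$ their interiors contain $2,4,7,9,10$ and $2,5,6,9,10$ lattice points. Increasing $k$ by $5$ adds $11$ to each count.

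Let $Z$ be $mT\cap\mathbb Z^2$ (the *closed* case) or $\operatorname{int}(mT)\cap\mathbb Z^2$ (the *open* case). The middle row is counted once. The sorted row lengths are $n_i=i+s_i$ for $1\le i\le N$, where $s_{i+10}=s_i+1$ and:

| case | $N$ | $s_1,\dots,s_{10}$ |
|---|---|---|
| closed | $10m+1$ | $0,-1,-1,-2,-1,-1,-1,-1,0,-1$ |
| open | $10m-1$ | $1,0,1,1,1,1,2,1,1,0$ |

Let $Z^{(r)}$ be the result of applying $Z\mapsto Z'$ a total of $r$ times, and let $N_r$ be its number of rows. Suppose that the surviving rows are those with index $i\ge i_0$. Row $i$ then has length $n_i-r$ and rank $i-i_0+1$, and
$$\text{length}-\text{rank}=(n_{i_0}-r-1)+(s_i-s_{i_0}).$$
The first summand is nonnegative. The second is at least $-1$, with the following exceptions, where it equals $-2$:

* in the closed case, $(i_0,i)=(10j+1,10j+4)$;
* in the open case, $(i_0,i)=(10j+7,10j+10)$.

So Lemma 6(1) applies to $Z^{(r)}$ unless such a pair occurs and $r=n_{i_0}-1$. At these exceptional steps, the four shortest rows come from the slices with $k=5j,\,5j+1$ in the closed case, and with $k=5j+4,\,5j+5$ in the open case. Put $l=m-j$. Reading off the left endpoints of the slices gives:

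| case | range | $r$ | $N_r$ | four shortest rows, translated | $2u+w$ |
|---|---|---|---|---|---|
| closed | $0\le j\le m-1$ | $11j$ | $10l+1$ | $S(-4l,\,10l)$ | $2l$ |
| open | $0\le j\le m-2$ | $11j+8$ | $10l-7$ | $S(3-4l,\,10l-8)$ | $2l-2$ |

The last column is never zero in the stated range, so Lemma 6(2) applies at every exceptional step.

### Summation

Iterating Lemma 6 gives
$$h_Z=\sum_rq^r[N_r]+(1-q)\sum_{r\text{ exceptional}}q^{r+N_r-2}.$$
The first sum equals
$$\sum_{i=1}^Nq^{N-i}[n_i]=\frac1{1-q}\Big([N]-q^N\sum_{i=1}^Nq^{s_i}\Big).$$

In the closed case, $\sum q^{s_i}=(2+7q^{-1}+q^{-2})[m]+q^m$, and the exceptional steps contribute $q^{10m-1}(1-q^m)$. Therefore
$$(1-q)^2\,i_T(m;q)=1-(9+2q)q^{10m}+(9+q^2)q^{11m}\qquad(m\ge0).$$

In the open case, $\sum q^{s_i}=(2+7q+q^2)[m]-q^{m-1}$, and the exceptional steps contribute $q^{10m-1}(1-q^{m-1})$. Therefore
$$(1-q)^2\,\bar i_T(m;q)=1-(2+9q)q^{10m-1}+(3+6q+q^2)q^{11m-1}\qquad(m\ge1).$$
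As a check, at $q=1$ these give $55m^2\pm2m+1$ lattice points, in agreement with Pick's theorem.

Summing over $m$ gives the two stated series. In $q^2\overline E_T(t,q)+E_T(t^{-1},q^{-1})$, the terms with denominators $1-t$ and $1-q^{10}t$ cancel. What remains is
$$\frac{(3q+6q^2+q^3)-(9q^2+1)}{(1-q)^2}\cdot\frac{q^{11}t}{1-q^{11}t}=\frac{(q-1)q^{11}t}{1-q^{11}t}.\qquad∎$$

## 6. Proof of Theorem C

A normal projective variety $Y$ is *of Fano type* if there is an effective $\mathbb Q$-divisor $B$ such that $(Y,B)$ is klt and $-(K_Y+B)$ is ample. We use four known results.

**(a)** Let $Y$ be $\mathbb Q$-factorial and of Fano type. Let $\Lambda$ be a group of Weil divisors with $\Lambda_{\mathbb Q}\to\operatorname{Cl}(Y)_{\mathbb Q}$ an isomorphism. Then the Cox ring $\bigoplus_{D\in\Lambda}H^0(Y,D)$ is finitely generated and has log terminal, hence rational, singularities ([BCHM], [GOST, Theorem 1.1]).

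**(b)** In characteristic zero, invariants of a reductive group in a finitely generated algebra with rational singularities again form such an algebra. In particular, the invariant ring is Cohen–Macaulay [Bo].

**(c)** For $m\ge0$ and $d\in\mathbb Z$, let $R_{m,d}$ be the space of Laurent polynomials supported in $mP$ and vanishing to order at least $d$ at $\mathbf 1$. Put $R=\bigoplus R_{m,d}$ and $s=1\in R_{0,-1}$. Then $\mathcal H_P\cong R/sR$ [Ca].

**(d)** If $\mathcal H_P$ is finitely generated and Cohen–Macaulay, then its canonical module is $\overline{\mathcal H}_P(0,-n)$, and rationality and reciprocity hold [Mi, Theorem 1.2].

The case $n=1$ is in [RR], so assume $n\ge2$ and $\sum c_i>n-1$. Every $c_i$ is then positive. Decrease each slightly, so that all are rational and lie in $(0,1)$, with sum still greater than $n-1$. Put
$$a(v)=\tfrac12\sum_ic_i|\langle u_i,v\rangle| .$$
Then $a(v)>0$ for every $v\ne0$, and $a(v)<1$ for every primitive facet normal.

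**Step 1: a klt pair.** Let $X$ be the toric variety of a projective simplicial refinement of the normal fan of $P$ with no new rays. Let $D_v$ be its invariant prime divisors, and take $K_X=-\sum D_v$. Let $C_i$ be the closure of the reduced divisor $\{x^{u_i}=1\}$. Define the effective divisor
$$\Delta=\sum_ic_iC_i+\sum_v\big(1-a(v)\big)D_v .$$
The function $f_i=(x^{u_i}-1)^2/x^{u_i}$ has divisor $2C_i-\sum_v|\langle u_i,v\rangle|D_v$. Hence
$$K_X+\Delta=\tfrac12\sum_ic_i\operatorname{div}f_i\sim_{\mathbb Q}0 .\tag{4}$$

Choose a toric resolution $X'\to X$ such that no $\langle u_i,\cdot\rangle$ changes sign on any cone. Define $C_i'$ and $\Delta'$ on $X'$ by the same formulas. Since (4) also holds on $X'$, the divisor $K_{X'}+\Delta'$ is the pullback of $K_X+\Delta$.

Each $x^{u_i}$ is a morphism $X'\to\mathbb P^1$ with fibre $C_i'$ over $1$. This fibre meets the orbit of a cone only if $u_i$ is orthogonal to that cone. The $x^{u_i}$ with this property restrict to independent characters of the orbit, so their differentials there are linearly independent. Thus $\Delta'$ has simple normal crossing support. All its coefficients are less than one, so $(X,\Delta)$ is klt.

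**Step 2: the blow-up is of Fano type.** Let $\pi:Y\to X$ be the blow-up of $\mathbf 1$, with exceptional divisor $F$. The variety $Y$ is $\mathbb Q$-factorial. Write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. Each $C_i$ has multiplicity one at $\mathbf 1$, so the coefficient of $F$ in $\Delta_Y$ is
$$\sum c_i-(n-1)>0 .$$
Thus $(Y,\Delta_Y)$ is klt, and $\Delta_Y$ is effective with positive coefficients on $F$ and on every $D_v$.

These divisors generate $\operatorname{Cl}(Y)$, so some ample divisor $A$ is supported on them. For small rational $\varepsilon>0$, the divisor $B=\Delta_Y-\varepsilon A$ is effective and $(Y,B)$ is klt. Also $-(K_Y+B)\sim_{\mathbb Q}\varepsilon A$ is ample. Hence $Y$ is of Fano type.

**Step 3: the harmonic algebra.** Let $H$ be the pullback to $Y$ of the Cartier divisor defined by $P$. Then
$$R=\bigoplus_{m,d\in\mathbb Z}H^0(Y,mH-dF).$$
Choose $\Lambda$ in (a) to contain $H$ and $F$. The ring $R$ is the invariant subring of the Cox ring under the diagonalizable group $\operatorname{Hom}(\Lambda/\langle H,F\rangle,\mathbb C^*)$.

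By (a) and (b), $R$ is a finitely generated Cohen–Macaulay domain. By (c), $\mathcal H_P$ is finitely generated and Cohen–Macaulay, and (d) gives the remaining conclusions. Since $\mathcal H_P$ is defined over $\mathbb Q$, they hold over every field of characteristic zero.

**Sharpness.** Let $P$ be the quadrilateral of Theorem A, and consider $P\times[0,1]^{n-2}$. Take
$$u_1=e_1-e_2,\qquad u_i=e_i\ \ (i\ge2),\qquad(c_1,\dots,c_n)=(1,0,1,\dots,1).$$
Each of the normals $(5,3),(3,5),(-1,-3),(-3,-1)$ pairs with $u_1$ to give $\pm2$. So (1) holds, with $\sum c_i=n-1$. By Theorem A and multiplicativity under products, the degrees for this polytope equal $(14+n-2\sqrt2)m+O(1)$. By Lemma 1, its graded Ehrhart series is not rational. ∎
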